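\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Dom{\mathcal D}
\def\Hs{\mathcal H}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\Y{\mathcal Y}
\def\Z{\mathcal Z}
\def\Sch{\mathscr S}
\def\m{\mathfrak m}
\def\eps{\varepsilon}
\def\wT{{}^wT}
\def\wsym{{}^w\!\boldsymbol{\sigma}}
\def\open#1{\mathring{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On elliptic wedge operators and local dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of pseudodifferential operators, of the theorems of Gil, Krainer, and Mendoza on the closure of an elliptic wedge operator and on the full asymptotic expansion of its resolvent trace.
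\end{abstract}

\subjclass[2020]{Primary: 58J50; Secondary: 35P05, 58J32, 58J05}
\keywords{Edge singularities, minimal domain, a priori estimates, resolvent trace}

\maketitle

\section{Introduction}

Consider a compact space that is smooth except along a closed manifold $\Y$, near which it is a bundle of cones over a closed manifold $\Z$. Replacing each vertex by a copy of $\Z$ produces a compact manifold $\M$ whose boundary fibers over $\Y$. The Laplacians of the natural incomplete metrics on such a space belong to the class $x^{-m}\Diff_e^m$ of wedge operators on $\M$, where $x$ defines the boundary. So do regular differential operators written in polar coordinates around a submanifold.

Gil, Krainer, and Mendoza \cite{GKM} proved two theorems about the closure $A_{\min}$ in $x^{-\gamma}L^2_b$ of an elliptic wedge operator $A$ of order $m$. The first identifies its domain as $x^{-\gamma+m}H^m_e$ and states that $A_{\min}$ is semi-Fredholm. The second provides a left inverse of $A_{\min}-\lambda$, for large $\lambda$ in a sector, whose derivatives have traces with full asymptotic expansions. When the normal family is invertible, the outcome is
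\begin{equation*}
\Tr\bigl(\varphi(A_{\min}-\lambda)^{-\ell}\bigr)\sim\sum_{j=0}^\infty\bigl(\alpha_{j0}+\alpha_{j1}\log\lambda\bigr)\lambda^{\frac{\dim\M-j}{m}-\ell},
\end{equation*}
with $\alpha_{j1}=0$ for $j\le\dim\Z$. We prove both theorems here under the original hypotheses.

The proofs in \cite{GKM} rest on a parametrix in Schulze's edge calculus \cite{Sch}, built in several stages from Mellin and Green symbols, and on an adaptation of the trace expansion for cone operators. We know of no other proof of the expansion for operators of arbitrary order. For operators of second order, Br\"uning and Seeley \cite{BS91} use scaling together with their singular asymptotics lemma \cite{BS85}. Hartmann, Lesch, and Vertman \cite{HLV} extend that approach to stratified spaces, using estimates for Bessel functions. Mazzeo and Vertman \cite{MV} construct the heat kernel on a blown-up space.

Our argument uses neither a symbolic calculus nor the theory of cone operators. One a priori estimate gives the first theorem and shows that the least squares inverse of $A-\lambda$ exists. To expand its trace, we localize to cells of size $h\approx|\lambda|^{-1/m}$ and conjugate by a diffeomorphism of $\M$ that is a dilation near the cell. The trace does not change, and derivatives in the scale now fall on the coefficients of $A$ and on $\varphi$. All derivatives of a local trace are then bounded by one fixed power of $1/h$, and this forces smoothness up to $h=0$. The logarithms come from a single elementary integral.

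Several of these ideas are borrowed. The a priori estimate follows the method of Kondrat'ev \cite{Kon} and of Maz'ya and Plamenevski\u{\i} \cite{MP}. Differentiating a rescaled resolvent in spaces with polynomial weights is a technique of Bismut and Lebeau \cite{BL} and of Dai, Liu, and Ma \cite{DLM}. Conjugation by a slowly varying weight is due to Combes and Thomas \cite{CT}. The reduction to a singular integral in two scales follows \cite{BS91}, and Lemma~\ref{Integral} is the simplest case of both the singular asymptotics lemma and Melrose's push-forward theorem; see \cite{GG}. What we add is Proposition~\ref{LocalTrace}, which works on $\M$ itself and treats the edge and the interior alike, and the observation that its crude bound suffices. Apart from textbook facts on Sobolev spaces, compact operators, and Schatten classes, we quote only the interior elliptic estimate \eqref{Agmon}.

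\medskip
Sections~\ref{Operators} and \ref{Spaces} fix the notation for operators and spaces. Section~\ref{Minimal} treats the minimal domain (Theorem~\ref{DminTheorem}), and Section~\ref{Resolvent} states the results on the resolvent (Theorem~\ref{TraceTheorem} and Corollary~\ref{ResolventCorollary}). The estimate behind both is proved in Section~\ref{Estimate}. The expansion is derived in Section~\ref{Expansion}.

\section{Wedge operators and symbols}\label{Operators}

\subsection*{Wedge operators}

Let $\M$ be a compact manifold whose boundary is the total space of a fibration $\wp:\partial\M\to\Y$ with fiber $\Z$, where $\Y$ and $\Z$ are closed. Put $q=\dim\Y$, $n=\dim\Z$, and $d=\dim\M=1+q+n$. Fix a boundary defining function $x$, a smooth positive density $\m$, and Hermitian vector bundles $E$ and $F$ over $\M$. The edge operators $\Diff^k_e$ of \cite{Maz} are generated by the vector fields tangent to the fibers of $\wp$. The wedge operators of order $k$ form the space $\W^k=x^{-k}\Diff_e^k$. We often omit the bundles from the notation.

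A collar and a local trivialization of $\wp$ identify a neighborhood of any fiber with $\{(x,y):0\le x<c,\ |y|<c\}\times\Z$. We call this neighborhood a \emph{tube}. Over it we identify $E$ with the pullback of $E|_\Z$ in such a way that $L^2(\m)$ becomes $L^2(dx\,dy;L^2(\Z))$, and likewise for $F$. This is done by parallel transport and multiplication by a smooth positive function. With $X=(x,y)$ and $D=-i\partial$, the operators $A\in\W^m$ are those of the form
\begin{equation}\label{LocalForm}
A=\sum_{|\beta|\le m}x^{|\beta|-m}a_\beta(X)D_X^\beta,\qquad a_\beta(X)\in\Diff^{m-|\beta|}(\Z),
\end{equation}
in each tube, with $a_\beta$ smooth up to $x=0$. In particular, $\W^m$ contains $\W^{m-1}$ and $\Diff^m(\M)$. Moreover, $[A,\chi]\in\W^{m-1}$ if $\chi\in C^\infty(\M)$ is constant on each fiber of $\wp$.

\subsection*{The three symbols}

Let $\wT^*\M$ be the bundle with local frames $dx$, $dy_j$, $x\,dz_k$, where the $z_k$ are coordinates on $\Z$. The principal symbol of $A$ extends smoothly from the interior to a function $\wsym(A)$ on $\wT^*\M$. The operator $A$ is \emph{$w$-elliptic} if $\wsym(A)$ is invertible off the zero section.

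The \emph{normal family} acts on $\Z^\wedge=(0,\infty)\times\Z$. Writing $\beta=(\beta_0,\beta')$, it is
\begin{equation*}
A_\wedge(y,\eta)=\sum_{|\beta|\le m}x^{|\beta|-m}a_\beta(0,y)D_x^{\beta_0}\eta^{\beta'},\qquad (y,\eta)\in T^*\Y.
\end{equation*}
With $\kappa_\nu u(x,z)=u(\nu x,z)$ we have
\begin{equation}\label{Homogeneity}
A_\wedge(y,\nu\eta)-\nu^m\lambda=\nu^m\kappa_\nu\bigl(A_\wedge(y,\eta)-\lambda\bigr)\kappa_\nu^{-1},\qquad\nu>0.
\end{equation}
The \emph{conormal symbol} is the polynomial $\widehat A(y,\sigma)$ in $\sigma\in\C$, with values in $\Diff^m(\Z)$, determined by $A_\wedge(y,0)=x^{-m}\widehat A(y,xD_x)$. These are the definitions of \cite[Section~2]{GKM}, written in coordinates.

\section{Spaces}\label{Spaces}

Let $L^2_b=L^2(\M,x^{-1}\m)$, and let $H^k_e$ consist of the $u$ with $Pu\in L^2_b$ for all $P\in\Diff^k_e$. The theorems are stated in $x^{-\gamma}L^2_b$ for an arbitrary $\gamma\in\R$. Conjugation by $x^{\gamma-1/2}$ preserves $\W^m$ and $\wsym(A)$, conjugates the normal family, and shifts $\sigma$ by $i(\gamma-\frac12)$. In all proofs we may therefore take $\gamma=\frac12$. The base space is then $H=L^2(\M,\m)$, with norm $\|\cdot\|$.

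Choose finitely many generators $P$ of $\W^k$ over $C^\infty(\M;\End E)$, and define the pointwise norm $|u|_k=(\sum_P|Pu|^2)^{1/2}$. In a tube,
\begin{equation}\label{PointNorm}
|u|_k\asymp\sum_{|\beta|+j\le k}x^{|\beta|-k}\,|D_X^\beta\nabla_z^ju|,
\end{equation}
where $\nabla_z$ is a connection along $\Z$. The $L^2$ norm $\|u\|_k$ of $|u|_k$ is a Hilbert norm on $\Hs^k=x^{k-1/2}H^k_e$. Fix $m>0$, put $\Dom=\Hs^m$, and let $\iota:\Dom\to H$ be the inclusion.

\begin{lemma}\label{SpaceLemma}
The space $C_c^\infty(\open\M)$ is dense in $\Dom$, the inclusion $\Dom\to\Hs^{m-1}$ is compact, and $\iota$ belongs to the Schatten class $\Sch_\ell$ for every integer $\ell>d/m$.
\end{lemma}

\begin{proof}
Let $\omega\in C_c^\infty[0,\infty)$ equal $1$ near $0$. The edge derivatives of $\omega(x/\eps)$ are bounded uniformly in $\eps$, so $\omega(x/\eps)u\to0$ in $\Dom$ as $\eps\to0$. Mollification then gives density. Compactness follows from $|u|_{m-1}\le Cx|u|_m$ and Rellich's theorem. Finally, $\Diff^m(\M)\subset\W^m$, so $\iota$ factors through the ordinary Sobolev embedding $H^m(\M)\to L^2(\M)$, whose $j$th singular value is $O(j^{-m/d})$.
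\end{proof}

\section{The minimal domain}\label{Minimal}

Let $\Dom_{\min}(A)$ be the domain of the closure of $A$ in $x^{-\gamma}L^2_b$, starting from $C_c^\infty(\open\M;E)$. Similarly, $\Dom_{\wedge,\min}$ denotes the domain of the closure of $A_\wedge(y,\eta)$ in $x^{-\gamma}L^2_b(\Z^\wedge)$, starting from $C_c^\infty(\Z^\wedge)$.

\begin{theorem}[{\cite[Section~4]{GKM}}]\label{DminTheorem}
Let $A\in x^{-m}\Diff^m_e(\M;E,F)$, $m>0$, be $w$-elliptic. Suppose that $\widehat A(y,\sigma)$ is invertible for all $y\in\Y$ and $\Im\sigma=\gamma-m$, and that $A_\wedge(y,\eta)$ is injective on $\Dom_{\wedge,\min}$ whenever $\eta\ne0$. Then
\begin{equation*}
\Dom_{\min}(A)=x^{-\gamma+m}H^m_e(\M;E),
\end{equation*}
and $A:\Dom_{\min}(A)\to x^{-\gamma}L^2_b(\M;F)$ has finite-dimensional kernel and closed range.
\end{theorem}

\begin{proof}
Proposition~\ref{Apriori} with $\Lambda=\{0\}$ gives $\|u\|_m\le C(\|Au\|+\|u\|_{m-1})$ on $\Dom$. Since $\Dom\to\Hs^{m-1}$ is compact, $A:\Dom\to H$ has finite-dimensional kernel and closed range (Peetre's lemma). For the same reason, $\|u\|_{m-1}\le\eps\|u\|_m+C_\eps\|u\|$ for every $\eps>0$ (Ehrling's lemma). Hence
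\begin{equation}\label{GraphNorm}
\|u\|_m\le C\bigl(\|Au\|+\|u\|\bigr),\qquad u\in\Dom.
\end{equation}
Thus the graph norm is equivalent to $\|\cdot\|_m$ on $\Dom$, and $\Dom_{\min}(A)=\Dom$ by density.
\end{proof}

\section{The resolvent and its trace}\label{Resolvent}

Let $\Lambda\subsetneq\C$ be a closed sector with vertex $0$, possibly a ray. Logarithms and powers refer to a cut outside $\Lambda$. For $\alpha\in\N_0^2$ we write $\partial_\lambda^\alpha$ for $\partial_\lambda^{\alpha_1}\partial_{\bar\lambda}^{\alpha_2}$.

\begin{theorem}[{\cite[Section~5]{GKM}}]\label{TraceTheorem}
Let $A\in x^{-m}\Diff^m_e(\M;E)$, $m>0$. Suppose that
\begin{enumerate}[$(i)$]
\item $\wsym(A)-\lambda$ is invertible on $\wT^*\M\setminus0$ for all $\lambda\in\Lambda$;
\item $\widehat A(y,\sigma)$ is invertible for all $y\in\Y$ and $\Im\sigma=\gamma-m$;
\item $A_\wedge(y,\eta)-\lambda$ is injective on $\Dom_{\wedge,\min}$ for all $(y,\eta,\lambda)\in(T^*\Y\times\Lambda)\setminus0$.
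\end{enumerate}
Then there is a smooth family $B(\lambda):x^{-\gamma}L^2_b\to\Dom_{\min}(A)$, $\lambda\in\Lambda$, such that $B(\lambda)(A-\lambda)-1$ has finite rank for all $\lambda$ and vanishes for large $|\lambda|$. In particular, $A_{\min}-\lambda$ is injective for large $|\lambda|$.

If $\ell=1+|\alpha|>d/m$, then $\partial_\lambda^\alpha B(\lambda)$ is of trace class in $x^{-\gamma}L^2_b$. For every $\varphi\in C^\infty(\M;\End E)$, the function $t(\lambda)=\Tr(\varphi\,\partial_\lambda^\alpha B(\lambda))$ is a symbol on $\Lambda$, and
\begin{equation}\label{MainExpansion}
t(\lambda)\sim\sum_{j=0}^\infty\bigl(t_{j0}(\lambda)+t_{j1}(\lambda)\log\lambda\bigr)\quad\text{as }|\lambda|\to\infty.
\end{equation}
The $t_{jk}$ are smooth on $\Lambda\setminus0$ and positively homogeneous of degree $\frac{d-j}{m}-\ell$, and $t_{j1}=0$ for $j\le n$. The expansion may be differentiated term by term.
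\end{theorem}

The proof occupies Section~\ref{Expansion}. It yields all conclusions on a slightly wider sector, so the derivatives make sense also when $\Lambda$ is a ray. The family $B(\lambda)$ need not be the one constructed in \cite{GKM}, except that both equal the resolvent for large $|\lambda|$ in the following situation.

\begin{corollary}\label{ResolventCorollary}
Suppose in addition that the operators in $(iii)$ are surjective. Then $A_{\min}-\lambda$ is invertible for large $\lambda\in\Lambda$, and $\|(A_{\min}-\lambda)^{-1}\|=O(|\lambda|^{-1})$. For every integer $\ell>d/m$ the operator $(A_{\min}-\lambda)^{-\ell}$ is of trace class, and
\begin{equation*}
\Tr\bigl(\varphi(A_{\min}-\lambda)^{-\ell}\bigr)\sim\sum_{j=0}^\infty\bigl(\alpha_{j0}+\alpha_{j1}\log\lambda\bigr)\lambda^{\frac{d-j}{m}-\ell},
\end{equation*}
where $\alpha_{jk}\in\C$ and $\alpha_{j1}=0$ for $j\le n$.
\end{corollary}

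\begin{proof}
Invertibility and the norm bound follow from Proposition~\ref{Apriori} and its consequence \eqref{LargeLambda}. By a Neumann series they persist on a slightly wider sector. There $B(\lambda)$ is the resolvent for large $|\lambda|$, so $\partial_\lambda^{\ell-1}B(\lambda)=(\ell-1)!\,(A_{\min}-\lambda)^{-\ell}$. Applying $\partial_{\bar\lambda}$ to \eqref{MainExpansion} shows that the $t_{jk}$ are holomorphic. Being homogeneous, they are multiples of powers of $\lambda$.
\end{proof}

\section{The a priori estimate}\label{Estimate}

\subsection*{Assumptions}

In this section $\gamma=\frac12$, and $A$ satisfies $(i)$--$(iii)$ of Theorem~\ref{TraceTheorem}. We also allow $\Lambda=\{0\}$, with $A$ acting between different bundles; this is the setting of Theorem~\ref{DminTheorem}. Put
\begin{equation*}
N_\lambda(u)=\|u\|_m+\sum_{k<m}|\lambda|^{1-k/m}\|u\|_k.
\end{equation*}

\begin{proposition}\label{Apriori}
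For all $u\in\Dom$ and $\lambda\in\Lambda$,
\begin{equation}\label{GlobalEstimate}
N_\lambda(u)\le C\bigl(\|(A-\lambda)u\|+\|u\|_{m-1}\bigr).
\end{equation}
If the operators in $(iii)$ are surjective, then so is $A-\lambda:\Dom\to H$ for large $\lambda\in\Lambda$.
\end{proposition}

We use the classical interior estimate with parameters; see \cite{Ag,AV}. Let $P(\eta)$ be a differential operator with smooth coefficients on a manifold without boundary, polynomial in a real vector $\eta$, and of order $m$ jointly in $(D,\eta)$. Suppose that its joint principal symbol $p(\xi,\eta)$ is such that $p(\xi,\eta)-\lambda$ is invertible whenever $\lambda\in\Lambda$ and $(\xi,\eta,\lambda)\ne0$. Put $\mu=|\eta|+|\lambda|^{1/m}$. Then, for relatively compact open sets $\Omega\Subset\Omega'$ and all $\eta$ and $\lambda\in\Lambda$,
\begin{equation}\label{Agmon}
\sum_{i+j\le m}\mu^i\|u\|_{H^j(\Omega)}\le C\bigl(\|(P(\eta)-\lambda)u\|_{L^2(\Omega')}+\|u\|_{L^2(\Omega')}\bigr).
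\end{equation}
Here and below $\mu^0=1$, also when $\mu=0$.

\subsection*{The model cone}

On $\Z^\wedge$, with the measure $dx\,dz$, put
\begin{equation*}
\|u\|_{(\mu)}=\sum_{i+j+k\le m}\mu^i\,\|x^{i-m}(xD_x)^j\nabla_z^ku\|,
\end{equation*}
and let $\K$ be the completion of $C_c^\infty(\Z^\wedge)$ in the norm $\|\cdot\|_{(1)}$. This norm dominates the graph norm of each $A_\wedge(y,\eta)$, so $\K\subset\Dom_{\wedge,\min}$.

\begin{lemma}\label{Cone}
Fix $y\in\Y$. For all $\eta$, all $\lambda\in\Lambda$, and all $u\in C_c^\infty(\Z^\wedge)$,
\begin{equation*}
\|u\|_{(\mu)}\le C\|(A_\wedge(y,\eta)-\lambda)u\|,\qquad\mu=|\eta|+|\lambda|^{1/m}.
\end{equation*}
\end{lemma}

\begin{proof}
Write $P=A_\wedge(y,\eta)-\lambda$. For $\nu=2^l$ with $l$ an integer, apply \eqref{Agmon} to $\kappa_\nu u$ and $A_\wedge(y,\nu\eta)-\nu^m\lambda$ on the shells $\{1<x<2\}\Subset\{\frac12<x<4\}$. Multiply by $\nu^{1/2-m}$, use \eqref{Homogeneity}, and sum the squares over $l$. The result is
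\begin{equation}\label{Shells}
\|u\|_{(\mu)}\le C\bigl(\|Pu\|+\|x^{-m}u\|\bigr).
\end{equation}
Next, $\|v\|_{L^2(\Z)}\le C\|\widehat A(y,\sigma)v\|_{L^2(\Z)}$ uniformly on the line $\Im\sigma=\frac12-m$. For large $|\sigma|$ this follows from \eqref{Agmon} on $\Z$ with parameter $\Re\sigma$. On the remaining segment it follows from $(ii)$, ellipticity, and continuity. Plancherel's theorem for the Mellin transform now gives
\begin{equation}\label{Mellin}
\|x^{-m}u\|\le C\|A_\wedge(y,0)u\|.
\end{equation}
Together, \eqref{Shells} and \eqref{Mellin} settle the case $\mu=0$. By \eqref{Homogeneity} it remains to treat $\mu=1$.

Suppose the estimate fails for $\mu=1$. These parameters form a compact set, on which $P:\K\to L^2$ is norm continuous. Hence there are one such $P$ and a sequence $u_l\in C_c^\infty(\Z^\wedge)$ with $\|u_l\|_{(1)}=1$ and $Pu_l\to0$. By $(iii)$, every weak limit point of $(u_l)$ in $\K$ is zero. So $u_l\to0$ in $H^{m-1}_{\mathrm{loc}}(\Z^\wedge)$ by Rellich's theorem.

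Let $\omega\in C_c^\infty[0,\infty)$ equal $1$ near $0$, and put $S=A_\wedge(y,0)\,\omega-\omega P$. This operator vanishes for large $x$, and
\begin{equation*}
|Su|\le Cx\sum_{j+k\le m-1}|x^{-m}(xD_x)^j\nabla_z^ku|.
\end{equation*}
Thus $Su_l$ has norm $O(\delta)$ on $\{x<\delta\}$ and tends to $0$ on $\{x>\delta\}$, for every $\delta>0$. It follows that $Su_l\to0$, and \eqref{Mellin} applied to $\omega u_l$ gives $x^{-m}\omega u_l\to0$. Similarly, $x^{-m}(1-\omega)u_l$ has norm $O(\delta^m)$ on $\{x>1/\delta\}$ and tends to $0$ on the complement. So $x^{-m}u_l\to0$, which contradicts \eqref{Shells}.
\end{proof}

\subsection*{Freezing the coefficients}

\begin{proof}[Proof of Proposition~\ref{Apriori}]
We attach a model operator $A^\circ$ to each boundary fiber and to each interior point, using coordinates $X$ that vanish there. For the fiber over $y_0$, replace $a_\beta(X)$ by $a_\beta(0)$ in \eqref{LocalForm}. This gives an operator on $(0,\infty)\times\R^q\times\Z$, where we define $\|\cdot\|_k$ by the right side of \eqref{PointNorm}. For an interior point, let $A^\circ$ be the principal part of $A$ frozen at that point, acting on $\R^d$, and put $\|u\|_k=\|\nabla^ku\|$. In both cases let $\Dom^\circ$ be the completion of $C_c^\infty$ in the norm $\sum_{k\le m}\|\cdot\|_k$. Then
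\begin{equation}\label{ModelEstimate}
N_\lambda(u)\le C\|(A^\circ-\lambda)u\|,\qquad u\in\Dom^\circ,\ \lambda\in\Lambda.
\end{equation}
In the first case this is Lemma~\ref{Cone} after Fourier transformation in $y$. In the second it is $(i)$ after Fourier transformation in $X$.

Under the surjectivity hypothesis, $A^\circ-\lambda:\Dom^\circ\to L^2$ is onto for $\lambda\ne0$. This is clear at interior points. At a boundary fiber the range is closed by \eqref{ModelEstimate}. Let $v$ be orthogonal to it. Testing against products $\phi(y)u(x,z)$ shows that, for almost every $\eta$,
\begin{equation*}
\bigl\langle(A_\wedge(y_0,\eta)-\lambda)u,\hat v(\eta)\bigr\rangle=0
\end{equation*}
for all $u$ in a countable subset of $C_c^\infty(\Z^\wedge)$ that is dense in $\K$. Such a set is dense in $\Dom_{\wedge,\min}$, so $\hat v(\eta)=0$.

Let $0\le\zeta(X)\le1$ be smooth, equal to $1$ near $0$, and supported in $\{|X|<\delta\}$. Put $A'=A^\circ+\zeta(A-A^\circ)$, with $A$ replaced by its principal part in the interior case. For small $\delta$,
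\begin{equation*}
\|(A'-A^\circ)u\|\le C\delta\|u\|_m\le\tfrac12\|(A^\circ-\lambda)u\|.
\end{equation*}
So $A'-\lambda$ also satisfies \eqref{ModelEstimate}, and it is bijective whenever $A^\circ-\lambda$ is.

The interiors of finitely many of the sets $\{\zeta=1\}$ cover $\M$. Call the corresponding operators $A_j$. Choose real $\chi_j\in C^\infty(\M)$, supported in these open sets and constant on the fibers of $\wp$, with $\sum\chi_j^2=1$; it suffices to normalize bump functions of the coordinates $X$. The operators $A_j\chi_j-\chi_jA$ and $A\chi_j-\chi_jA_j$ belong to $\W^{m-1}$. On sections supported in $\supp\chi_j$, the model norms are equivalent to those of $\M$. Therefore
\begin{equation*}
N_\lambda(u)\le C\sum_jN_\lambda(\chi_ju)\le C\sum_j\|(A_j-\lambda)\chi_ju\|\le C\bigl(\|(A-\lambda)u\|+\|u\|_{m-1}\bigr).
\end{equation*}
In the surjective case,
\begin{equation*}
(A-\lambda)\sum_j\chi_j(A_j-\lambda)^{-1}\chi_j=1+\sum_j(A\chi_j-\chi_jA_j)(A_j-\lambda)^{-1}\chi_j.
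\end{equation*}
The last sum has norm $O(|\lambda|^{-1/m})$ by \eqref{ModelEstimate} for $A_j$. Hence $A-\lambda$ is onto for large $|\lambda|$.
\end{proof}

\section{Proof of Theorem~\ref{TraceTheorem}}\label{Expansion}

\subsection*{The left inverse}

Since $0\in\Lambda$, Theorem~\ref{DminTheorem} applies and $\Dom_{\min}(A)=\Dom$. The last term in \eqref{GlobalEstimate} can be absorbed when $|\lambda|$ is large, so there is $R>0$ with
\begin{equation}\label{LargeLambda}
N_\lambda(u)\le C\|(A-\lambda)u\|,\qquad\lambda\in\Lambda,\ |\lambda|\ge R/2.
\end{equation}
The left side dominates $|\lambda|\|u\|$, so this estimate survives a small rotation of $\lambda$. We replace $\Lambda$ by a slightly wider closed sector on which it holds. From now on, the hypotheses enter only through \eqref{GraphNorm} and \eqref{LargeLambda}.

By \eqref{GraphNorm} and the compactness of $\iota$, there is an orthogonal projection $\Pi$ of finite rank in $H$ such that $\|u\|_m\le C(\|(A-\lambda)u\|+\|\Pi u\|)$ for $|\lambda|\le R$. Indeed, it suffices to make $\|(1-\Pi)\iota\|$ small. Let $c(\lambda)\ge0$ be smooth, supported in $\{|\lambda|<R\}$, and equal to $1$ for $|\lambda|\le R/2$. We regard adjoints of operators $\Dom\to H$ as maps from $H$ to the antidual $\Dom'$. By the Lax--Milgram lemma we may define
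\begin{equation*}
B(\lambda)=\bigl((A-\lambda)^*(A-\lambda)+c(\lambda)\,\iota^*\Pi\iota\bigr)^{-1}(A-\lambda)^*:H\to\Dom,\qquad\lambda\in\Lambda.
\end{equation*}
Then $B(\lambda)(A-\lambda)-1$ has finite rank and vanishes for $|\lambda|\ge R$.

We have $\partial_\lambda(A-\lambda)=-\iota$ and $\partial_{\bar\lambda}(A-\lambda)^*=-\iota^*$. By the formula for the derivative of an inverse, $\partial_\lambda^\alpha(\iota B)$ is a finite sum of products of bounded operators. Each product contains either $\Pi$ or exactly $\ell=1+|\alpha|$ factors $\iota$ or $\iota^*$. Fix $\alpha$ with $\ell>d/m$. By Lemma~\ref{SpaceLemma} and H\"older's inequality for Schatten classes, these products are of trace class and depend smoothly on $\lambda$ in trace norm. Only the expansion of $t$ remains to be proved.

Write $\lambda=h^{-m}\theta$ with $0<h\le1$, $\theta\in\Lambda$, and $|\theta|\ge R$. All estimates below are locally uniform in $\theta$. Put
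\begin{equation}\label{DefW}
T=h^mA-\theta,\qquad G=(T^*T)^{-1},\qquad W_h=\partial_\theta^\alpha(\iota\,GT^*),
\end{equation}
so that $t(h^{-m}\theta)=h^{m\ell}\Tr(\varphi W_h)$. From now on $\Dom$ carries the $L^2$ norm of
\begin{equation*}
|u|_{m,h}=\Bigl(\sum_{k\le m}h^{2k}|u|_k^2\Bigr)^{1/2},
\end{equation*}
and $\Dom'$ carries the dual norm. By \eqref{LargeLambda} and Lemma~\ref{SpaceLemma},
\begin{equation}\label{Uniform}
\|T\|+\|G\|\le C,\qquad\|\iota\|_{\Sch_\ell}\le Ch^{-m}.
\end{equation}

\subsection*{Local traces}

By a partition of unity we may assume that $\varphi$ has small support. Multiplying the coordinates by large constants, we arrive at one of two situations. In the first, $\varphi$ is supported in the unit ball of an interior coordinate ball $\{|p|<10\}$. In the second, it is supported in $\{x<\frac12,\ |y|<1,\ |z|<1\}$, where the tube has size $10$ and $\{|z|<10\}$ is a coordinate ball in $\Z$. Over the coordinate balls we trivialize $E$ so that the $L^2$ norm is the standard one.

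Let $0<\tau\le1$ and $|y_0|,|z_0|,|p_0|\le2$. We use two types of charts $\{|X|<4\}$:
\begin{enumerate}
\item[(E)] $X=(x,y-y_0)$, with $z\in\Z$ as a passive variable;
\item[(I)] $X=5\bigl(\frac{x-\tau}{\tau},\frac{y-y_0}{\tau},z-z_0\bigr)$, or, in the interior situation, $X=p-p_0$ and $\tau=1$.
\end{enumerate}
In either type we put $h=\tau\eps$ with $0<\eps\le1$. By \eqref{LocalForm} and \eqref{PointNorm}, in type (E)
\begin{equation}\label{TypeE}
\begin{aligned}
h^mA&=\sum_{|\beta|\le m}(h/x)^{m-|\beta|}a_\beta(X)(hD_X)^\beta,\\
|u|_{m,h}&\asymp\sum_{i+|\beta|\le m,\ j\le i}(h/x)^i\,|(hD_X)^\beta\nabla_z^ju|,
\end{aligned}
\end{equation}
and in type (I)
\begin{equation}\label{TypeI}
h^mA=\sum_{|\beta|\le m}\eps^{m-|\beta|}b_\beta(X)(\eps D_X)^\beta,\qquad
|u|_{m,h}\asymp\sum_{|\beta|\le m}|(\eps D_X)^\beta u|.
\end{equation}
As functions of $X$, the coefficients $a_\beta$, $b_\beta$, and $\varphi$ are bounded with all their derivatives. These bounds, and all constants below, are independent of $\eps$, $\tau$, $y_0$, $z_0$, and $p_0$.

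\begin{proposition}\label{LocalTrace}
Fix a chart of either type. Let $\psi$ be a smooth scalar function of $X$ that vanishes for $|X|\ge2$; in type \textup{(E)} it may also depend on $z$. Then
\begin{equation*}
g(\eps)=\Tr\bigl(\varphi\,\psi(X/\eps)\,W_{\tau\eps}\bigr)
\end{equation*}
satisfies $|g^{(k)}(\eps)|\le C_k\,(\tau\eps)^{-m\ell}\sup|\psi|$ for every $k\ge0$, with $C_k$ independent of $\psi$.
\end{proposition}

The point is that the exponent does not depend on $k$.

\begin{proof}
Fix $k$ and $\eps$, and assume $|\psi|\le1$. Choose $\zeta\in C_c^\infty(\{|X|<4\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|X|\le3$. The function $Q=\zeta|X|^2+1-\zeta$, extended by $1$, is smooth on $\M$. It equals $|X|^2$ for $|X|\le3$ and is at least $1$ elsewhere.

\smallskip
\emph{Step 1: the dilation.} For $\nu$ near $1$, the map
\begin{equation*}
\Phi_\nu(X)=X+(\nu-1)\zeta(X)X
\end{equation*}
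extends by the identity to a diffeomorphism of $\M$. In type (E) it fixes $z$ and multiplies $x$ by a smooth positive function of $X$. Hence $U_\nu u=|\det\Phi_\nu'|^{1/2}\,u\circ\Phi_\nu$ is unitary on $H$ and maps $\Dom$ onto itself. Moreover,
\begin{equation*}
T_\nu=U_\nu\bigl((\nu h)^mA-\theta\bigr)U_\nu^{-1}
\end{equation*}
is a wedge operator whose coefficients are smooth in $\nu$. Let $W(T_\nu)$ be given by \eqref{DefW} with $T_\nu$ in place of $T$. Then $W(T_\nu)=U_\nu W_{\nu h}U_\nu^{-1}$, and the invariance of the trace gives
\begin{equation}\label{Conjugated}
g(\nu\eps)=\Tr\bigl(\Psi_\nu W(T_\nu)\bigr),\qquad\Psi_\nu=\varphi(\nu X)\,\psi(X/\eps).
\end{equation}
Denote the $j$th derivatives in $\nu$ at $\nu=1$ by $T^{(j)}$ and $\Psi^{(j)}$. We claim that, pointwise,
\begin{equation}\label{Small}
|\Psi^{(j)}|\le C\eps^j,\qquad|T^{(j)}u|\le C\,(\eps+Q^{1/2})^j\,|u|_{m,h}.
\end{equation}
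The first bound holds because $|X|\le2\eps$ on the support of $\Psi_\nu$. For the second, consider first the region $|X|<3$, where $\Phi_\nu(X)=\nu X$. There $T_\nu+\theta$ is obtained from \eqref{TypeE} or \eqref{TypeI} by replacing
\begin{equation*}
a_\beta(X)\ \text{ by }\ a_\beta(\nu X),\qquad\text{or}\qquad\eps^{m-|\beta|}b_\beta(X)\ \text{ by }\ (\nu\eps)^{m-|\beta|}b_\beta(\nu X).
\end{equation*}
Each derivative in $\nu$ therefore produces a factor $\eps$ or a component of $X$. Elsewhere $Q\ge1$, and we only need $|T^{(j)}u|\le C|u|_{m,h}$. In the rest of the chart this holds because $T_\nu+\theta$ has the form \eqref{TypeE} or \eqref{TypeI}, with coefficients whose $\nu$-derivatives are uniformly bounded. Outside the chart, $T_\nu+\theta=\nu^mh^mA$.

\smallskip
\emph{Step 2: the weight.} For $0<\delta\le1$ put $\rho=(1+\delta^2Q/\eps^2)^{1/2}$. The derivatives of $Q$ are bounded and $|\partial_XQ|\le CQ^{1/2}$, so $|(\eps D_X)^\beta\rho^2|\le C\delta\rho^2$ for $\beta\ne0$. By the chain rule,
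\begin{equation*}
|(\eps D_X)^\beta\rho^a|\le C\delta\rho^a,\qquad0<|\beta|\le m,\ |a|\le k.
\end{equation*}
Since $h\le\eps$ and $\rho$ is constant outside the chart, Leibniz's rule in \eqref{TypeE} or \eqref{TypeI} gives
\begin{equation}\label{Leibniz}
\rho^a|\rho^{-a}u|_{m,h}\le C|u|_{m,h},\qquad\|\rho^aT\rho^{-a}-T\|\le C\delta.
\end{equation}
Let $\rho^a$ act on $\Dom'$ by duality. Then
\begin{equation*}
\rho^aT^*T\rho^{-a}=(\rho^{-a}T\rho^a)^*(\rho^aT\rho^{-a})=T^*T+O(\delta).
\end{equation*}
We fix $\delta$, depending on $k$, so small that a Neumann series and \eqref{Uniform} bound the inverse of this operator. As $\eps+Q^{1/2}\le C\eps\rho$, we obtain from \eqref{Small} and \eqref{Leibniz} that
\begin{equation}\label{Weighted}
\|\rho^aG\rho^{-a}\|\le C,\qquad\|\rho^{a-j}T^{(j)}\rho^{-a}\|\le C\eps^j\qquad(|a|\le k,\ 0\le j\le k).
\end{equation}
Also $\rho\le3$ on the support of $\Psi^{(j)}$, and $\rho$ commutes with $\iota$ and $\iota^*$.

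\smallskip
\emph{Step 3: differentiation.} Differentiate \eqref{Conjugated} $k$ times at $\nu=1$. This expresses $\eps^kg^{(k)}(\eps)$ as a fixed linear combination of traces of products $\Psi^{(j_0)}S_1\cdots S_N$. Each $S_i$ is $T^{(j_i)}$ or its adjoint, or else one of $G$, $\iota$, $\iota^*$, in which case we put $j_i=0$. Exactly $\ell$ of the factors are $\iota$ or $\iota^*$, and $j_0+\dots+j_N=k$. With $n_i=j_{i+1}+\dots+j_N$, so that $n_N=0$, the product equals
\begin{equation*}
\bigl(\Psi^{(j_0)}\rho^{n_0}\bigr)\prod_{i=1}^N\bigl(\rho^{-n_{i-1}}S_i\,\rho^{n_i}\bigr).
\end{equation*}
The factors $\iota$ and $\iota^*$ are unchanged and have $\Sch_\ell$ norm $O(h^{-m})$. Every other factor has operator norm $O(\eps^{j_i})$, by \eqref{Small}, \eqref{Weighted}, and taking adjoints. By H\"older's inequality the trace norm of the product is $O(\eps^kh^{-m\ell})$.
\end{proof}

\subsection*{Two calculus lemmas}

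In both lemmas, the proofs show that each bound in the conclusion depends on only finitely many of the bounds in the hypothesis.

\begin{lemma}\label{Smooth}
Let $N\in\N$ be fixed.
\begin{enumerate}[$(a)$]
\item If $g\in C^\infty((0,1])$ and $|g^{(k)}(\eps)|\le C_k\eps^{-N}$ for all $k$, then $g\in C^\infty([0,1])$.
\item If $f\in C^\infty((0,1]^2)$ and $|\partial_r^kf|+|\partial_s^kf|\le C_k(rs)^{-N}$ for all $k$, then $f\in C^\infty([0,1]^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(a)$, integrate the bound for $g^{(k+N+1)}$ from $1$ to $\eps$, $N+1$ times. This shows that $g^{(k)}$ is bounded.

For $(b)$, part $(a)$ gives $\partial_r^kf=O(s^{-N})$ and $\partial_s^kf=O(r^{-N})$. Hence all pure derivatives of $f_0=(rs)^Nf$ are bounded. A classical argument now controls the mixed ones. Given $k$, apply in each variable an extension operator from $(0,1)$ to $\R$ that is bounded on both $L^2$ and $H^k$. The extension $\tilde f_0$ satisfies $\tilde f_0,\partial_r^k\tilde f_0,\partial_s^k\tilde f_0\in L^2(\R^2)$, so it lies in $H^k(\R^2)$ by Plancherel's theorem. Thus $f_0\in C^\infty([0,1]^2)$. Finally, $f_0=O(r^N)$ for each fixed $s>0$, and $f_0=O(s^N)$ for each fixed $r>0$. By Taylor's formula, $f_0$ is divisible by $r^Ns^N$ in $C^\infty([0,1]^2)$.
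\end{proof}

\begin{lemma}\label{Integral}
For $f\in C^\infty([0,1]^2)$ we have, as $h\to0$,
\begin{equation*}
I_f(h)=\int_h^1f(r,h/r)\,\frac{dr}r\sim\sum_{j=0}^\infty(c_j+c_j'\log h)\,h^j.
\end{equation*}
If $f$ is divisible by $r^{n+1}$, then $c_j'=0$ for $j\le n$.
\end{lemma}

\begin{proof}
Write $f(r,s)=f(r,0)+f(0,s)-f(0,0)+rs\,f_1(r,s)$ with $f_1$ smooth. Since $rs=h$ along the path of integration,
\begin{equation*}
I_f(h)=-f(0,0)\log h+\int_h^1\bigl(f(r,0)+f(0,r)-2f(0,0)\bigr)\frac{dr}r+h\,I_{f_1}(h).
\end{equation*}
The middle term is smooth on $[0,1]$. Now iterate, and bound the last integral by $C|\log h|$. If $f$ is divisible by $r^j$ with $j\ge1$, then $f(0,0)=0$ and $f_1$ is divisible by $r^{j-1}$.
\end{proof}

\subsection*{Summing the local traces}

Choose $\chi\in C_c^\infty(\R)$ with integral $1$ and support in $(-\frac1{4d},\frac1{4d})$. For a vector $v$ with at most $d$ components, put $\chi(v)=\prod_i\chi(v_i)$; this vanishes for $|v|\ge\frac14$. In the interior situation,
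\begin{equation*}
\Tr(\varphi W_h)=h^{-d}\int_{|p_0|\le2}\Tr\Bigl(\varphi\,\chi\bigl(\tfrac{p-p_0}h\bigr)W_h\Bigr)\,dp_0.
\end{equation*}
The integral belongs to $C^\infty([0,1])$ by Proposition~\ref{LocalTrace} and Lemma~\ref{Smooth}$(a)$.

In the boundary situation put $\omega(x)=1-\int_1^\infty\chi(x-r)\,dr$, which vanishes for $x\ge\frac54$. On the support of $\varphi$,
\begin{equation*}
1=h^{-q}\!\int\omega\bigl(\tfrac xh\bigr)\chi\bigl(\tfrac{y-y_0}h\bigr)\,dy_0
+h^{-d}\!\int_h^1\!\!\iint\chi\bigl(\tfrac{x-r}h,\tfrac{y-y_0}h,\tfrac{z-z_0}{h/r}\bigr)\,dy_0\,dz_0\;r^n\,dr,
\end{equation*}
where $|y_0|,|z_0|\le2$. Indeed, the two terms equal $\omega(x/h)$ and $1-\omega(x/h)$. Therefore
\begin{equation}\label{Decomposition}
\Tr(\varphi W_h)=h^{-q}e(h)+h^{-d}\int_h^1r^{n+1}f(r,h/r)\,\frac{dr}r,
\end{equation}
with
\begin{align*}
e(h)&=\int\Tr\Bigl(\varphi\,\omega\bigl(\tfrac xh\bigr)\chi\bigl(\tfrac{y-y_0}h\bigr)W_h\Bigr)\,dy_0,\\
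f(r,s)&=\iint\Tr\Bigl(\varphi\,\chi\bigl(\tfrac{x-r}{rs},\tfrac{y-y_0}{rs},\tfrac{z-z_0}s\bigr)W_{rs}\Bigr)\,dy_0\,dz_0.
\end{align*}
These functions are smooth for positive arguments, since $W_h$ is smooth in trace norm. We apply Proposition~\ref{LocalTrace} to the integrands in three ways:
\begin{itemize}
\item to $e$, in type (E) with $\eps=h$, $\tau=1$, and $\psi(X)=\omega(X_0)\chi(X')$, where $X=(X_0,X')$;
\item to $f$ as a function of $r$, in type (E) with $\eps=r$, $\tau=s$, and $\psi(X,z)=\chi\bigl(\frac{X_0-1}s,\frac{X'}s,\frac{z-z_0}s\bigr)$;
\item to $f$ as a function of $s$, in type (I) with $\eps=s$, $\tau=r$, and $\psi(X)=\chi(X/5)$.
\end{itemize}
In each case $\psi$ is uniformly bounded and vanishes for $|X|\ge2$. Lemma~\ref{Smooth}, with $N=m\ell$, shows that $e\in C^\infty([0,1])$ and $f\in C^\infty([0,1]^2)$. By \eqref{Decomposition} and Lemma~\ref{Integral} we obtain, in both situations,
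\begin{equation}\label{hExpansion}
t(h^{-m}\theta)\sim\sum_{j=0}^\infty p_j(h,\theta),\qquad p_j(h,\theta)=h^{m\ell-d+j}\bigl(c_j(\theta)+c_j'(\theta)\log h\bigr),
\end{equation}
with $c_j'=0$ for $j\le n$. A $\theta$-derivative of $W_h$ is again of the form \eqref{DefW}, with a larger $\alpha$, so the same reasoning applies to it. Hence $c_j$ and $c_j'$ are smooth, and \eqref{hExpansion} may be differentiated in $\theta$, locally uniformly.

The left side of \eqref{hExpansion} is unchanged under $(h,\theta)\mapsto(\nu h,\nu^m\theta)$ for $\nu\ge1$. By the uniqueness of asymptotic expansions, so is each $p_j$. Thus $p_j$ depends only on $\lambda=h^{-m}\theta$, and
\begin{equation*}
p_j(h,\theta)=p_j\bigl((R/|\lambda|)^{1/m},R\lambda/|\lambda|\bigr)=t_{j0}(\lambda)+t_{j1}(\lambda)\log\lambda.
\end{equation*}
Here we used $\log|\lambda|=\log\lambda-i\arg\lambda$. The $t_{jk}$ are smooth and homogeneous of degree $\frac{d-j}m-\ell$, and $t_{j1}=0$ for $j\le n$. This is \eqref{MainExpansion}. Since $\partial_\lambda=h^m\partial_\theta$ and $\partial_{\bar\lambda}=h^m\partial_{\bar\theta}$, the expansion may be differentiated term by term. In particular, $t$ is a symbol of order $\frac dm-\ell$. This proves Theorem~\ref{TraceTheorem}. \qed

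\end{document}
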